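\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\PP}{\mathscr P\mathcal P}
\newcommand{\TL}{\mathcal T\!\mathcal L}
\newcommand{\gR}{\mathrel{\mathscr R}}
\newcommand{\gL}{\mathrel{\mathscr L}}
\newcommand{\gH}{\mathrel{\mathscr H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=11mm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
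\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{A short proof of the classification of\\ involutions of (twisted) diagram monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
East and Azeef Muhammed recently determined the involutions of the partition, planar partition, partial Brauer, Motzkin, Brauer and Temperley--Lieb monoids, and of their float-counting and rank-based twisted versions over the integers. They also decided which of these involutions yield star-regular monoids or regular star-monoids. We give a short proof of the whole classification, including the low-degree exceptions. It assumes no description of automorphism groups or centres, and no general theory of twisted products. One lemma on commuting idempotents deals with four of the six families, and the two twistings are handled together. Separately, we give brief proofs of the same authors' theorems on involutions and star-regularity of arbitrary unital twisted products.

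\medskip\noindent
\emph{Keywords}: Diagram monoids, twisted diagram monoids, twisted products, involutions, automorphisms, star-regular monoids, regular star-monoids.

\medskip\noindent
MSC: 20M10, 20M17, 20M20.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

An \emph{involution} of a monoid is an anti-automorphism whose square is the identity. For a monoid of diagrams the obvious example is the map $a\mapsto a^*$ that turns each diagram upside down, and this map underlies the cellular structure of the corresponding diagram algebras \cite{GL,Wilcox}. It satisfies $aa^*a=a$, so diagram monoids are \emph{regular $*$-monoids} as defined by Nordahl and Scheiblich \cite{NS}. Drazin's \emph{$*$-regularity} \cite{Drazin} is a weaker condition, which asks only that every element have a Moore--Penrose inverse. The difference becomes important in \emph{twisted} diagram monoids \cite{EGPR}, where each diagram carries a counter that is updated on multiplication.

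East and Azeef Muhammed \cite{EA} solved the following two problems for the partition, planar partition, partial Brauer, Motzkin, Brauer and Temperley--Lieb monoids, denoted $\cP_n$, $\PP_n$, $\PB_n$, $\M_n$, $\B_n$ and $\TL_n$.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item Find every involution, and decide which ones make the monoid star-regular, or a regular star-monoid \cite[Theorems 3.7 and 3.10--3.13]{EA}.
\item Answer the same questions for the twisted monoids over $\Z$, for both the float-counting and the rank-based twisting \cite[Theorems 6.7, 6.11, 7.9 and 7.10]{EA}.
\end{enumerate}
Their solution of (I) passes from automorphisms to involutions by a result of East and Nordahl~\cite{EN}. The automorphisms of $\cP_n$, $\PB_n$ and $\B_n$ are quoted from Mazorchuk's description of the endomorphisms of these monoids \cite{Maz}. Those of $\TL_n$ are found from a graph of mutually inverse idempotents, with $\TL_3$ treated separately; those of $\PP_n$ from an isomorphism with $\TL_{2n}$; and those of $\M_n$ by calculating with generators. For (II) they compute the centres of the six monoids, develop a theory of involutions of abstract twisted products, and then apply it to each twisting in turn.

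Our purpose is to prove the same results directly. The only inputs are standard facts on Green's relations, and the usual generators of $\B_n$ and $\TL_n$. Three observations account for the saving.
\begin{itemize}
\item The partial identities $t_1,\ldots,t_n$ of rank $n-1$ form the only family of $n$ commuting idempotents of that rank whose product has rank $0$. Moreover, multiplication by the $t_i$ detects whether two given vertices share a block. This determines the automorphisms of $\cP_n$, $\PP_n$, $\PB_n$ and $\M_n$ at once, without generating sets.
\item In a twisted monoid it is enough to follow one central \emph{unit}. The centre itself is never needed, and the exceptional involutions over $\B_2$ all come from a single automorphism.
\item Star-regularity amounts to the divisibility condition $x\gR xx^*$. In a diagram monoid this is a statement about ranks, and in a twisted monoid over $\Z$ it does not involve the counter.
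\end{itemize}

Several ingredients are borrowed. Recovering a permutation from a distinguished set of idempotents is the classical method for transformation semigroups; see \cite{IN,AK}. The $t_i$ play this role for $\M_n$ in \cite{EA}, where they are the only idempotents of rank $n-1$. What we add is their characterisation inside $\cP_n$, and their use to read off an arbitrary partition. For $\B_n$ we adapt the textbook proof that an automorphism of a symmetric group preserving transpositions is inner, and claim no novelty. The divisibility criterion is also well known, and goes back to work of Foulis \cite{Foulis}. Smaller debts to \cite{EA} are recorded where they occur.

Section \ref{sect:prelim} fixes notation. Problem (I) is solved in Section \ref{sect:D} (Theorems \ref{thm:invS} and~\ref{thm:regS}), and Problem (II) in Section \ref{sect:T} (Theorems \ref{thm:invT} and \ref{thm:regT}). Section \ref{sect:gen} is a supplement, on which nothing else depends. It shortens the proofs of the two principal results of \cite{EA} on abstract twisted products.

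\section{Preliminaries}\label{sect:prelim}

We recall what we need about involutions (Section \ref{subsect:inv}), twisted products (Section \ref{subsect:tw}) and diagram monoids (Section \ref{subsect:diag}). Maps are written on the right, and composed from left to right.

\subsection{Monoids and involutions}\label{subsect:inv}

In a monoid $U$, we write $x\gR y$ if $xU=yU$, $x\gL y$ if $Ux=Uy$, and $x\gH y$ if both hold. The corresponding classes of $x$ are $R_x$, $L_x$ and $H_x$. An \emph{inverse} of $x$ is an element $y$ with $xyx=x$ and $yxy=y$.

Let $\tau$ be an involution of $U$. Then $U$ is a \emph{regular $\tau$-monoid} if $x(x\tau)x=x$ for all $x$. It is \emph{$\tau$-regular} if every $x$ has an inverse in $H_{x\tau}$, called its \emph{Moore--Penrose inverse}. The first property implies the second. As in \cite{EA}, we refer to them as \emph{regular-starity} and \emph{star-regularity}.

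\begin{lemma}\label{lem:crit}
The monoid $U$ is $\tau$-regular if and only if $x\in x(x\tau)U$ for all $x\in U$.
\end{lemma}

\begin{proof}
Write $y=x\tau$. If $x^+\in H_y$ is an inverse of $x$, then $x=xx^+x\in xyU$.

For the converse we use two standard facts \cite[Theorems 2.17 and 2.18]{CP}. First, $xy\in R_x\cap L_y$ if and only if $L_x\cap R_y$ contains an idempotent. Second, $H_y$ contains an inverse of $x$ if both $L_x\cap R_y$ and $L_y\cap R_x$ contain idempotents. By hypothesis $xy\gR x$. Applying $\tau$, which fixes $xy$, gives $xy\gL y$. So $L_x\cap R_y$ contains an idempotent. Since $y\tau=x$, the same holds with $x$ and $y$ exchanged.
\end{proof}

\subsection{Twisted products}\label{subsect:tw}

A \emph{twisting} of a monoid $S$ is a map $\Theta:S\times S\to\N=\{0,1,2,\ldots\}$ such that
\begin{equation}\label{eq:cocycle}
\Theta(a,b)+\Theta(ab,c)=\Theta(a,bc)+\Theta(b,c)\qquad\text{for all $a,b,c\in S$.}
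\end{equation}
It is \emph{unital} if $\Theta(a,b)=0$ whenever $a$ or $b$ is a unit. Given an additive commutative monoid $M$ and $q\in M$, the \emph{twisted product} $M\times_\Theta^qS$ of \cite{EGPR} is the set $M\times S$ with multiplication
\[
(i,a)(j,b)=(i+j+\Theta(a,b)q,\ ab).
\]
If $\Theta$ is unital, this is a monoid with identity $(0,1)$, and every element $(i,1)$ is central.

\subsection{Diagram monoids}\label{subsect:diag}

Let $n\geq0$, $\bn=\{1,\ldots,n\}$ and $\bn'=\{1',\ldots,n'\}$. The elements of $\cP_n$ are the set partitions of $\bn\cup\bn'$, drawn with $\bn$ as an upper row and $\bn'$ as a lower row. To form $ab$, identify the lower row of $a$ with the upper row of $b$, take connected components, and delete the middle row. We write $x\sim y$ when vertices $x$ and $y$ share a block.

A \emph{transversal} is a block meeting both rows, and $\rank(a)$ is the number of transversals of $a$. A \emph{hook} is a two-element block within one row; we identify it with a subset of $\bn$. The submonoids $\PB_n$ and $\B_n$ consist of the partitions with all blocks of size at most $2$ and exactly $2$, respectively. The partitions that can be drawn between the two rows without crossings form $\PP_n$, and we put $\M_n=\PB_n\cap\PP_n$ and $\TL_n=\B_n\cap\PP_n$. \emph{Until the end of Section \ref{sect:T}, $S$ denotes one of these six monoids.}

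A permutation $g\in\cS_n$ is identified with the partition with blocks $\{i,(ig)'\}$. These are the units of $\cP_n$, $\PB_n$ and $\B_n$, while the three planar monoids have no unit other than $1$. Let $s_k$ be the transposition $(k,k+1)$, and let $w$ be the permutation $i\mapsto n+1-i$. We also use two kinds of idempotent, in which all unlisted blocks have the form $\{j,j'\}$:
\begin{itemize}
\item for $i\in\bn$, the partition $t_i\in\M_n$ has blocks $\{i\}$ and $\{i'\}$;
\item for a two-element set $A\subseteq\bn$, the partition $e_A\in\B_n$ has upper and lower hook $A$.
\end{itemize}
The planar $e_A$ are precisely the elements $e_k=e_{\{k,k+1\}}$. The following facts are standard; see \cite[Section 2.3]{EMRT} for the first two, and \cite{BDP} for the generators of $\TL_n$.
\begin{enumerate}[label=\textup{\textsf{(D\arabic*)}}]
\item\label{D1} We have $a\in SbS$ if and only if $\rank(a)\leq\rank(b)$.
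\item\label{D2} Elements of $\TL_n$ are $\gR$-related if and only if they have the same upper hooks, and $\gL$-related if and only if they have the same lower hooks.
\item\label{D3} The $e_k$ generate $\TL_n$. The $e_k$ and $s_k$ generate $\B_n$, since each of its elements is $ge_1e_3\cdots e_{2r-1}h$ for some $r\geq0$ and $g,h\in\cS_n$.
\end{enumerate}
By \ref{D1} the principal ideals form a finite chain indexed by rank, so automorphisms and anti-automorphisms preserve rank. In any finite monoid, $a\in SabS$ implies $a\in abS$. Hence $a\in abS$ if and only if $\rank(ab)=\rank(a)$.

Exchanging the two rows gives the involution $\iota:a\mapsto a^*$, and $S$ is a regular $\iota$-monoid. For $g\in\cS_n$, the conjugate $g^{-1}ag$ is obtained by relabelling both rows of $a$ by $g$. In particular, conjugation commutes with $\iota$, and sends $t_i$ to $t_{ig}$ and $e_A$ to $e_{Ag}$. We write
\[
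a\iota_g=g^{-1}a^*g\qquad\text{and}\qquad\rho=\iota_w.
\]

\begin{lemma}\label{lem:central}
If $g\in\cS_n$ commutes with every element of $S$, then $g=1$ or $S\in\{\B_2,\TL_2\}$.
\end{lemma}

\begin{proof}
If $S$ contains the $t_i$, then $g$ fixes every $i$. In all cases $g$ fixes every set $\{k,k+1\}$, which forces $g=1$ when $n\neq2$.
\end{proof}

Finally, $S$ has two unital twistings \cite{FL,EGPR}. The \emph{float-counting twisting} $\Phi(a,b)$ is the number of components lying wholly in the middle row when $ab$ is formed. The \emph{rank-based twisting} is
\[
\Psi(a,b)=n-\rank(a)-\rank(b)+\rank(ab).
\]
Neither number changes when the stacked diagrams are reflected or relabelled, so
\begin{equation}\label{eq:sym}
\Theta(b\iota_g,a\iota_g)=\Theta(a,b)\qquad\text{for $\Theta\in\{\Phi,\Psi\}$ and $g\in\cS_n$.}
\end{equation}

\section{Diagram monoids}\label{sect:D}

In Section \ref{subsect:aut} we show that, for five of the six families, every automorphism is conjugation by a permutation. The involutions of all six are found in Section \ref{subsect:invS}, and their regularity properties in Section \ref{subsect:regS}.

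\subsection{Automorphisms}\label{subsect:aut}

We begin with the key lemma.

\begin{lemma}\label{lem:key}
If $f_1,\ldots,f_n\in\cP_n$ are commuting idempotents of rank $n-1$ whose product has rank $0$, then $\{f_1,\ldots,f_n\}=\{t_1,\ldots,t_n\}$.
\end{lemma}

\begin{proof}
Say that a partition \emph{breaks} $j\in\bn$ if $j\not\sim j'$ in it. A product can break $j$ only if one of its factors does.

We claim that an idempotent $f$ of rank $n-1$ breaks at most one index. If $j$ and $j'$ both lie in transversals, say $x\sim j'$ and $j\sim y'$, then $x\sim y'$ in $f^2=f$, and so $j$ is unbroken. Each row has at most one vertex outside the transversals. So if two indices were broken, each row would have exactly one such vertex, and $f$ would be a partial permutation. But an idempotent partial permutation of rank $n-1$ is some $t_j$, which breaks only $j$. This proves the claim.

The product $f_1\cdots f_n$ breaks all $n$ indices. We may therefore renumber so that $f_j$ breaks $j$ and nothing else. Suppose $\{i\}$ is not a block of $f_i$. Then $i\sim j\sim j'$ in $f_i$ for some $j\neq i$. It follows that $i\sim j$ in $f_if_j$. Also $i\sim j'$ in $f_jf_i$, because $f_j$ does not break $i$. Thus $f_if_j=f_jf_i$ does not break $j$. Nor does any other factor of $f_1\cdots f_n$, a contradiction.

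So $\{i\}$ is a block of $f_i$, and dually so is $\{i'\}$. The remaining $n-1$ pairs $\{j,j'\}$ are unbroken and make up $n-1$ transversals, whence $f_i=t_i$.
\end{proof}

\begin{prop}\label{prop:four}
If $S$ is $\cP_n$, $\PP_n$, $\PB_n$ or $\M_n$, then every automorphism $\phi$ of $S$ is conjugation by some $g\in\cS_n$.
\end{prop}

\begin{proof}
Since $\phi$ preserves rank, Lemma \ref{lem:key} gives $g\in\cS_n$ with $t_i\phi=t_{ig}$ for all $i$. Then $a\psi=g(a\phi)g^{-1}$ defines an embedding $\psi:S\to\cP_n$ that fixes each $t_i$. We must show that $a\psi=a$ for all $a\in S$.

Multiplying a partition by $t_i$ on the left detaches the vertex $i$ from its block, and has no other effect. Multiplying on the right detaches $i'$. Given distinct $x,y\in\bn\cup\bn'$, let $u$ and $v$ be the products of the $t_i$ for which $b\mapsto ubv$ detaches all vertices except $x$ and $y$. The blocks of $z=t_1\cdots t_n$ are all singletons, so for every $b\in\cP_n$,
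\[
x\sim y\text{ in }b\quad\Longleftrightarrow\quad ubv\neq z.
\]
As $\psi$ is injective and fixes $u$, $v$ and $z$, we have $uav=z$ if and only if $u(a\psi)v=z$. Hence $a$ and $a\psi$ have the same blocks.
\end{proof}

\begin{prop}\label{prop:B}
Every automorphism $\phi$ of $\B_n$ is conjugation by some $g\in\cS_n$.
\end{prop}

\begin{proof}
We may assume $n\geq2$. If $a\in\B_n$ has rank $n-2$ and upper hook $A$, then a permutation $h$ with $ha=a$ fixes every point outside $A$. The dual statement holds for the lower hook. Now apply $\phi$ to $s_ke_k=e_k=e_ks_k$. We find that $s_k\phi$ is the transposition of a pair $A_k$, and that $A_k$ is both the upper and the lower hook of $e_k\phi$. Being an idempotent of rank $n-2$, $e_k\phi$ must then be $e_{A_k}$.

Distinct transpositions commute exactly when they are disjoint. So the pairs $A_1,\ldots,A_{n-1}$ are distinct, and two of them meet exactly when their indices are consecutive. They are therefore the successive edges of a path through $\bn$: that is, $A_k=\{kg,(k+1)g\}$ for some $g\in\cS_n$. Thus $\phi$ agrees with conjugation by $g$ on the generators in \ref{D3}.
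\end{proof}

\subsection{Involutions}\label{subsect:invS}

For $\TL_n$ we work with the involution itself. This avoids the exceptional automorphisms of $\TL_3$ found in \cite{EA}.

\begin{thm}\label{thm:invS}\leavevmode
\begin{enumerate}
\item The involutions of $\cP_n$, $\PB_n$ and $\B_n$ are the maps $\iota_g$ with $g\in\cS_n$ and $g^2=1$.
\item The involutions of $\PP_n$, $\M_n$ and $\TL_n$ are $\iota=\iota_1$ and $\rho=\iota_w$.
\end{enumerate}
\end{thm}

\begin{proof}
The listed maps are clearly involutions. Conversely, let $\tau$ be an involution of $S$.

\medskip\noindent\textbf{Case 1.} Suppose $S$ is $\cP_n$, $\PP_n$, $\PB_n$, $\M_n$ or $\B_n$. Propositions \ref{prop:four} and \ref{prop:B}, applied to the automorphism $\iota\tau$, give $\tau=\iota_g$ for some $g\in\cS_n$. Since $\tau^2=\id$, the permutation $g^2$ commutes with $S$. So $g^2=1$, by Lemma \ref{lem:central} if $n\neq2$ and trivially if $n=2$. If $S$ is planar, then each $e_k\tau=e_{\{kg,(k+1)g\}}$ is planar. Thus $g$ sends adjacent points to adjacent points, and $g\in\{1,w\}$.

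\medskip\noindent\textbf{Case 2.} Suppose $S=\TL_n$, where we may assume $n\geq2$, and put $I=\{1,\ldots,n-1\}$. The elements of rank $n-2$ are the $b_{u,l}$ for $u,l\in I$, where $b_{u,l}$ has upper hook $\{u,u+1\}$ and lower hook $\{l,l+1\}$. Such an element is idempotent exactly when $|u-l|\leq1$, as otherwise its square has rank $n-4$.

The involution $\tau$ maps $\gR$-classes to $\gL$-classes and back again. By \ref{D2}, there is therefore a permutation $\sigma$ of $I$ with $b_{u,l}\tau=b_{l\sigma^{-1},u\sigma}$. As $\tau$ preserves idempotents,
\begin{equation}\label{eq:near}
|u-l|\leq1\quad\Longleftrightarrow\quad|u\sigma-l\sigma^{-1}|\leq1.
\end{equation}
The endpoints of $I$ are the only $u$ for which fewer than three $l\in I$ satisfy $|u-l|\leq1$. So $\sigma$ permutes $\{1,n-1\}$, and hence $1\sigma=1\sigma^{-1}=1\pi$, where $\pi$ is one of the maps $j\mapsto j$ and $j\mapsto n-j$.

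Suppose $\sigma$ and $\sigma^{-1}$ agree with $\pi$ on $1,\ldots,k$, where $k<n-1$. By \eqref{eq:near}, both $(k+1)\sigma$ and $(k+1)\sigma^{-1}$ are within $1$ of $k\pi$. They differ from $1\pi,\ldots,k\pi$, so both equal $(k+1)\pi$. By induction $\sigma=\sigma^{-1}=\pi$, and so $e_k\tau=e_{k\pi}$ for all $k$. By \ref{D3}, $\tau$ is $\iota$ or $\rho$.
\end{proof}

\subsection{Star-regularity and regular-starity}\label{subsect:regS}

The next statement combines \cite[Theorems 3.10--3.13]{EA}, and the elements that witness failure of star-regularity are the ones used there. Note that $w$ is a transposition only for $n=2,3$.

\begin{thm}\label{thm:regS}
Let $\tau=\iota_g$ be an involution of $S$, as in Theorem \ref{thm:invS}.
\begin{enumerate}
\item $S$ is $\tau$-regular if and only if $g=1$, or $S\in\{\B_n,\TL_n\}$ and $g$ is a transposition.
\item $S$ is a regular $\tau$-monoid if and only if $\tau=\iota$ or $S=\TL_3$.
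\end{enumerate}
\end{thm}

\begin{proof}
Since $S$ is a regular $\iota$-monoid, we assume $g\neq1$.

\medskip\noindent(i). By Lemma \ref{lem:crit}, $S$ is $\tau$-regular exactly when $a(a\tau)=aga^*g$ has the same rank as $a$ for every $a\in S$. If $S$ contains $\M_n$, this fails for $a=t_i$ with $ig\neq i$, since $t_it_{ig}$ has rank $n-2$. If $S$ is $\B_n$ or $\TL_n$ and $g$ moves at least four points, choose $e_A\in S$ with $A\cap Ag=\varnothing$; for $\TL_n$ take $A=\{1,2\}$. Then $e_Ae_{Ag}$ has rank $n-4$, and the condition fails again.

Now let $g$ be a transposition and $a\in\B_n$. We show that each transversal of $a$ continues to the bottom of the stack $a,g,a^*$. If the transversal ends at $k'$, then it crosses $g$ and enters $a^*$ at $kg$. We are done unless $kg$ lies in an upper hook $\{kg,v\}$ of $a^*$. Such a hook is also a lower hook of $a$, so it does not contain $k$. Hence $g$ exchanges $k$ and $kg$, and fixes $v$. The path now follows the hook of $a^*$ to $v$, climbs through $g$, follows the hook of $a$ back to $kg$, and descends through $g$ to $k$. There it meets a transversal of $a^*$. So $\rank(aga^*)=\rank(a)$, as required.

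\medskip\noindent(ii). We have $\tau=\iota$ on $\B_2$ and $\TL_2$, so by (i) only $\B_n$ ($n\geq3$) and $\TL_3$ remain. If $\B_n$ were a regular $\tau$-monoid, every $h\in\cS_n$ would satisfy $h^{-1}=h\tau=gh^{-1}g$. This is impossible, as $\cS_n$ has trivial centre for $n\geq3$. In $\TL_3$, the non-identity elements all have rank $1$ and are determined by their hooks. So $aba=a$ for any two of them, and in particular $a(a\tau)a=a$.
\end{proof}

\section{Twisted diagram monoids}\label{sect:T}

Throughout this section $\Theta$ is either $\Phi$ or $\Psi$, and $T=\Z\times_\Theta^1S$. We find the involutions of $T$ in Section \ref{subsect:invT}, and their regularity properties in Section \ref{subsect:regT}. The element $\delta=(1,1)$ is a central unit of $T$, and $(i,a)=\delta^i(0,a)$.

\subsection{Involutions}\label{subsect:invT}

For $a\in S$, put
\[
d(a)=\begin{cases}
\text{the number of non-transversal blocks of $a$}&\text{if $\Theta=\Phi$,}\\
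2n-2\rank(a)&\text{if $\Theta=\Psi$.}
\end{cases}
\]
By Theorem \ref{thm:invS}, $d(a\tau)=d(a)$ for every involution $\tau$ of $S$. Furthermore,
\begin{equation}\label{eq:d}
2\Theta(a,b)=d(a)+d(b)-d(ab)\qquad\text{if $\Theta=\Psi$ or $|S|\leq3$.}
\end{equation}
For $\Psi$ this is the definition. The non-trivial monoids with $|S|\leq3$ are $\cP_1=\PP_1=\PB_1=\M_1$, $\TL_2$ and $\B_2$. Each is a group with a zero $z$ adjoined. For $\Theta=\Phi$ we have $\Phi(z,z)=1$ and $d(z)=2$, while all other values of $\Phi$ and $d$ are $0$. This gives \eqref{eq:d}.

When $S=\B_2=\{1,s_1,e_1\}$, the only anti-automorphism of $S$ is the identity. In this case we define
\[
\gamma:T\to T:(i,a)\mapsto(i,s_1^ia).
\]
Since $\Theta(a,b)=0$ unless $a=b=e_1$, and $e_1$ absorbs $s_1$, this is an automorphism with $\gamma^2=\id$.

\begin{thm}\label{thm:invT}
The involutions of $T$ are the following maps, where $\tau$ ranges over the involutions of $S$:
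\begin{enumerate}
\item $\tau_+:(i,a)\mapsto(i,a\tau)$;
\item $\tau_-:(i,a)\mapsto(-i-d(a),a\tau)$, provided that $\Theta=\Psi$ or $|S|\leq3$;
\item $\tau_+\gamma$ and $\tau_-\gamma$, provided that $S=\B_2$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\tau$ be an involution of $S$, let $\ve=\pm1$, and let $k_a\in\Z$ for $a\in S$. By \eqref{eq:sym}, the map
\begin{equation}\label{eq:form}
(i,a)\mapsto(\ve i+k_a,a\tau)
\end{equation}
reverses products if and only if
\begin{equation}\label{eq:k}
k_{ab}-k_a-k_b=(1-\ve)\Theta(a,b)\qquad\text{for all $a,b\in S$.}
\end{equation}
So $\tau_+$ reverses products, as does $\tau_-$ by \eqref{eq:d}. Both have square $\id$. For $S=\B_2$ both commute with $\gamma$, because $d$ is even. Hence all the listed maps are involutions.

Conversely, let $\omega$ be an involution of $T$, and write $\delta\omega=(\ve,c)$. The group of units of $T$ is $\Z\times G$, where $G$ is the finite group of units of $S$. Factoring out its torsion subgroup $\{0\}\times G$, we see that $\ve=\pm1$. Also $c$ is a central unit of $S$. By Lemma \ref{lem:central}, either $c=1$, or $S=\B_2$ and $c=s_1$. Put $\alpha=\omega$ in the first case and $\alpha=\omega\gamma$ in the second. Then $\alpha$ is an anti-automorphism with $\delta\alpha=\delta^\ve$, and it suffices to show that $\alpha$ appears in (i) or (ii).

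Writing $(0,a)\alpha=(k_a,a\tau)$, we see that $\alpha$ has the form \eqref{eq:form}. Here $\tau$ reverses products and is onto, so it is an anti-automorphism of $S$. It is an involution, because either $\alpha^2=\id$ or $S=\B_2$. Thus \eqref{eq:k} holds. Two solutions of \eqref{eq:k} differ by a homomorphism $S\to\Z$, and, as observed in \cite{EA}, this is zero since $S$ is finite. So $\alpha=\tau_+$ if $\ve=1$, and $\alpha=\tau_-$ if $\ve=-1$ and the proviso in (ii) holds.

It remains to exclude the case $\ve=-1$, $\Theta=\Phi$, $|S|>3$, for which we use the test elements of \cite[Lemma 6.5]{EA}. Here \eqref{eq:k} gives $k_x=-2\Phi(x,x)$ for each idempotent $x$. Put $e=e_1$, and let $f=e_2$ if $n\geq3$ and $f=t_1$ if $n=2$. Then $e$, $f$ and $ef$ are idempotents of $S$, with
\[
\Phi(e,e)=\Phi(f,f)=1,\qquad\Phi(e,f)=0\qquad\text{and}\qquad\Phi(ef,ef)\leq1.
\]
So $-2\leq k_{ef}=k_e+k_f=-4$, a contradiction.
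\end{proof}

\subsection{Star-regularity and regular-starity}\label{subsect:regT}

Together with Theorem \ref{thm:regS}, the next result completes the classification.

\begin{thm}\label{thm:regT}
Let $\omega$ be one of the involutions $\tau_\pm$ or $\tau_\pm\gamma$ in Theorem \ref{thm:invT}.
\begin{enumerate}
\item $T$ is $\omega$-regular if and only if $S$ is $\tau$-regular.
\item $T$ is a regular $\omega$-monoid if and only if $\omega=\tau_-$ and $S$ is a regular $\tau$-monoid.
\end{enumerate}
\end{thm}

\begin{proof}
(i). Since $\delta$ is a unit, $(i,a)\in(j,b)T$ if and only if $a\in bS$. For $x=(i,a)$, the second coordinate of $x(x\omega)$ is $a(a\tau)c$ for some unit $c$. So $x\in x(x\omega)T$ if and only if $a\in a(a\tau)S$, and Lemma \ref{lem:crit} applies.

\medskip\noindent(ii). Suppose $x(x\omega)x=x$ for all $x\in T$. Taking $x=\delta$ gives $\delta\omega=\delta^{-1}$, so $\omega=\tau_-$. The second coordinates then show that $S$ is a regular $\tau$-monoid.

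Conversely, suppose $\omega=\tau_-$ and $S$ is a regular $\tau$-monoid. By \eqref{eq:d}, the map $h(i,a)=2i+d(a)$ is a homomorphism $T\to\Z$, and it satisfies $h(x\omega)=-h(x)$. So $x(x\omega)x$ and $x$ have the same value of $h$. They also have the same second coordinate, and are therefore equal.
\end{proof}

\section{General twisted products}\label{sect:gen}

We finish with short proofs of \cite[Theorems 4.4 and 5.2]{EA}, in Sections \ref{subsect:geninv} and \ref{subsect:genreg} respectively. Now $S$ is any monoid, $\Theta$ is any unital twisting of $S$, and $T=M\times_\Theta^qS$. Write $m_i=(i,1)$ and $[a]=(0,a)$. The $m_i$ are central, and
\begin{equation}\label{eq:rel}
(i,a)=m_i[a],\qquad m_im_j=m_{i+j},\qquad[a][b]=m_{\Theta(a,b)q}[ab].
\end{equation}

\subsection{Involutions}\label{subsect:geninv}

The point here is to calculate with elements of $T$, and to pass to coordinates only at the end.

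\begin{thm}\label{thm:geninv}
Suppose $X_i=(i^\circ,c_i)$ and $Y_a=(k_a,a^\dagger)$ are elements of $T$ such that, for all $i,j\in M$ and $a,b\in S$,
\begin{enumerate}[label=\textup{\textsf{(A\arabic*)}}]
\item\label{A1} $X_iX_j=X_{i+j}$,
\item\label{A2} $Y_{c_i}X_{i^\circ}=m_i$ and $Y_{a^\dagger}X_{k_a}=[a]$,
\item\label{A3} $Y_{ab}X_{\Theta(a,b)q}=Y_bY_a$,
\item\label{A4} $X_iY_a=Y_aX_i$.
\end{enumerate}
Then $(i,a)\omega=Y_aX_i$ defines an involution of $T$. Every involution $\omega$ of $T$ is of this form, with $X_i=m_i\omega$ and $Y_a=[a]\omega$, and these $X_i$ are central.
\end{thm}

\begin{proof}
By \ref{A1}, \ref{A3} and \ref{A4},
\[
\big((i,a)(j,b)\big)\omega=Y_{ab}X_{\Theta(a,b)q}X_jX_i=Y_bX_j\cdot Y_aX_i=(j,b)\omega\cdot(i,a)\omega.
\]
Condition \ref{A2} says that $X_i\omega=m_i$ and $Y_a\omega=[a]$. So $(i,a)\omega^2=(Y_aX_i)\omega=m_i[a]=(i,a)$.

Conversely, given an involution $\omega$, the elements $X_i=m_i\omega$ are central, so \ref{A4} holds. Applying $\omega$ to \eqref{eq:rel} gives the formula for $\omega$, together with \ref{A1} and \ref{A3}. Finally, $\omega^2=\id$ gives \ref{A2}.
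\end{proof}

\begin{rem}
The ten conditions \textsf{(I1)}--\textsf{(I10)} of \cite[Theorem 4.4]{EA} are these equations in coordinates, with commuting factors written in both orders. Thus \ref{A1} is \textsf{(I1)}--\textsf{(I2)}, \ref{A2} is \textsf{(I3)}--\textsf{(I6)}, and \ref{A3} is \textsf{(I7)}--\textsf{(I8)}. No twisting term appears in \textsf{(I4)}, because \textsf{(I3)} makes $c_{i^\circ}$ a unit. Condition \textsf{(I9)} says that $c_i$ is central, and \textsf{(I10)} is the first coordinate of \ref{A4}. These two imply \ref{A4}, and both follow from centrality of $X_i$.
\end{rem}

\subsection{Star-regularity}\label{subsect:genreg}

The proof of the next theorem in \cite{EA} has a short case, in which $q$ is a unit and Green's relations can be computed coordinatewise, and a long case for other $q$. We show that the conditions of the theorem make $\gH$ coordinatewise for every $q$, so that the short argument always applies.

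The monoid $M$ is \emph{regular} if each $i\in M$ has an inverse. By commutativity this inverse is unique and $\gH$-related to $i$; we denote it by $-i$.

\begin{thm}\label{thm:genreg}
Let $\omega$ be an involution of $T$, with $m_i\omega=(i^\circ,c_i)$ and $[a]\omega=(k_a,a^\dagger)$. Then $T$ is $\omega$-regular if and only if both of the following hold.
\begin{enumerate}
\item $M$ is regular, and for each $i\in M$ we have $i^\circ\gH i$ and $c_i$ is a unit of $S$.
\item Each $a\in S$ has an inverse $a^+\in H_{a^\dagger}$, and $k_a$ and $\theta_aq$ are units of $M$, where $\theta_a=\Theta(a,a^+)+\Theta(aa^+,a)$.
\end{enumerate}
In that case the Moore--Penrose inverse of $(i,a)$ is $(-i-\theta_aq,a^+)$.
\end{thm}

\begin{proof}
Suppose $T$ is $\omega$-regular. By the multiplication rule, $\gH$-related elements of $T$ are $\gH$-related in each coordinate. Any inverse of $m_i$ is $(j,1)$, where $j$ is an inverse of $i$. Any inverse of $[a]$ is $(l,a^+)$, where $a^+$ is an inverse of $a$ and $l+\theta_aq=0$. Choosing these inverses to be $\gH$-related to $(i^\circ,c_i)$ and $(k_a,a^\dagger)$ gives (i) and (ii).

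Conversely, assume (i) and (ii). For an idempotent $e\in S$ and any $b\in S$, applying \eqref{eq:cocycle} to $(e,e,b)$ and $(b,e,e)$ gives $\Theta(e,eb)=\Theta(e,e)=\Theta(be,e)$. With $e=aa^+$, this yields
\begin{equation}\label{eq:theta}
[a][a^+][b]=m_{\theta_aq}[b]\quad\text{for $b\in aS$,}\qquad\text{and}\qquad[a^+][a][a^+]=m_{\theta_aq}[a^+].
\end{equation}
As $m_{\theta_aq}$ is a central unit, $b\in aS$ implies $[b]\in[a]T$. By \eqref{eq:cocycle} we also have $\theta_a=\Theta(a,a^+a)+\Theta(a^+,a)$, so dually $b\in Sa$ implies $[b]\in T[a]$. Since the $m_i$ are central, elements that are $\gH$-related in each coordinate are therefore $\gH$-related in $T$.

By \eqref{eq:theta}, $y=(-i-\theta_aq,a^+)$ is an inverse of $x=(i,a)$. Since $c_i$ is a unit, $x\omega=(i^\circ+k_a,a^\dagger c_i)$. The first coordinates of $y$ and $x\omega$ both lie in $H_i$. Their second coordinates both lie in $H_{a^\dagger}$, because the unit $c_i$ is central. Hence $y\gH x\omega$.
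\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AK} J.~Ara\'ujo and J.~Konieczny. General theorems on automorphisms of semigroups and their applications. \emph{J. Aust. Math. Soc.}, 87:1--17, 2009.

\bibitem{BDP} M.~Borisavljevi\'c, K.~Do\v sen and Z.~Petri\'c. Kauffman monoids. \emph{J. Knot Theory Ramifications}, 11:127--143, 2002.

\bibitem{CP} A.~H. Clifford and G.~B. Preston. \emph{The algebraic theory of semigroups, Vol.~I}. Mathematical Surveys 7, American Mathematical Society, 1961.

\bibitem{Drazin} M.~P. Drazin. Regular semigroups with involution. In \emph{Proceedings of the Symposium on Regular Semigroups (DeKalb)}, pages 29--46, 1979.

\bibitem{EA} J.~East and P.~A. Azeef Muhammed. Involutions of (twisted) diagram monoids. Preprint, arXiv:2607.13445, 2026.

\bibitem{EGPR} J.~East, R.~D. Gray, P.~A. Azeef Muhammed and N.~Ru\v skuc. Twisted products of monoids. \emph{J. Algebra}, 2026.

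\bibitem{EMRT} J.~East, J.~D. Mitchell, N.~Ru\v skuc and M.~Torpey. Congruence lattices of finite diagram monoids. \emph{Adv. Math.}, 333:931--1003, 2018. arXiv:1709.00142.

\bibitem{EN} J.~East and T.~E. Nordahl. On groups generated by involutions of a semigroup. \emph{J. Algebra}, 445:136--162, 2016. arXiv:1505.02384.

\bibitem{FL} D.~G. FitzGerald and K.~W. Lau. On the partition monoid and some related semigroups. \emph{Bull. Aust. Math. Soc.}, 83:273--288, 2011.

\bibitem{Foulis} D.~J. Foulis. Relative inverses in Baer $*$-semigroups. \emph{Michigan Math. J.}, 10:65--84, 1963.

\bibitem{GL} J.~J. Graham and G.~I. Lehrer. Cellular algebras. \emph{Invent. Math.}, 123:1--34, 1996.

\bibitem{IN} N.~Iwahori and H.~Nagao. On the automorphism group of the full transformation semigroups. \emph{Proc. Japan Acad.}, 48:639--640, 1972.

\bibitem{Maz} V.~Mazorchuk. Endomorphisms of $\mathfrak B_n$, $\mathcal P\mathfrak B_n$, and $\mathfrak C_n$. \emph{Comm. Algebra}, 30:3489--3513, 2002.

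\bibitem{NS} T.~E. Nordahl and H.~E. Scheiblich. Regular $*$-semigroups. \emph{Semigroup Forum}, 16:369--377, 1978.

\bibitem{Wilcox} S.~Wilcox. Cellularity of diagram algebras as twisted semigroup algebras. \emph{J. Algebra}, 309:10--31, 2007.

\end{thebibliography}

\end{document}
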